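\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sym}{\mathrm{sym}}

\begin{document}

\title{Factors of chaos-preserving Poisson suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all factors of a Poisson suspension with the chaos-preserving property of Parreau and Roy. Each is, in a unique way, the quotient of a Poissonian factor by a compact group of automorphisms of its base, normalized by the transformation. We weaken the known spectral criterion for this property and, under the weaker condition, classify the factors up to isomorphism. As examples, we list the factors of symmetric squares of prime Poisson suspensions.
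\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to describe the whole factor structure of a class of Poisson suspensions. A suspension has \emph{property CP} if the conditional expectation on each of its factors preserves every chaos. Parreau and Roy \cite{PR} proved that, for such a suspension over an ergodic base, every non-trivial factor \emph{contains} a non-trivial Poissonian factor. Thus the suspension is prime when the base is.

Here we identify the factor itself: it consists of the sets of a Poissonian factor which are fixed by a compact group acting on the base of that factor. The Poissonian factor and the group are unique, no ergodicity is needed, and this description is equivalent to property CP.

Section 2 contains the main work, a classification of the chaos-preserving $\sigma$-algebras of a Poisson measure, which involves no dynamics. Section 3 introduces the natural factors of a suspension and a spectral condition. The main result, Theorem \ref{thm:main}, is in Section 4, followed by the classification up to isomorphism and some ergodic consequences. Section 5 treats examples.

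\subsection{On factors and compact groups}

A \emph{factor} of a probability preserving system is an invariant sub-$\sigma$-algebra. A compact group of automorphisms normalized by the transformation gives a factor, made of the sets that the group fixes. Veech \cite{V} showed that all non-trivial factors of a simple system arise in this way, from compact subgroups of the centralizer. Lema\'nczyk, Parreau and Thouvenot \cite{LPT} obtained an analogue, relative to Gaussian factors, for Gaussian systems whose ergodic self-joinings are Gaussian. The form of our answer is modelled on these results, which rest on a knowledge of the self-joinings.

\subsection{An overview of previous results}

Roy \cite{R} studied conditional expectations preserving the first chaos. He also showed that, under a spectral hypothesis, isomorphisms between suspensions come from the bases. Theorem \ref{thm:iso} is a counterpart of the latter result for arbitrary factors.

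After \cite{PR}, the closest work we know is that of Janvresse, Roy and de la Rue \cite{JRR} on \emph{PaP} suspensions, whose ergodic self-joinings are all Poissonian. They construct prime examples, and prove that a PaP suspension is relatively weakly mixing over a factor exactly when that factor is Poissonian. Poissonian joinings preserve the chaoses, so PaP implies CP. Corollary \ref{cor:rwm} extends their characterization to property CP. Section \ref{sec:odometer} gives a CP suspension which is not PaP, and for which groups outside the centralizer are really needed.

Our proof borrows from Lov\'asz and Szegedy \cite{LS} the idea of realizing the symmetries of a kernel as isometries of a compact space, for a metric built from the kernel; see also Vershik and Hab\"ock \cite{VH}. The graph algebras of \cite{LS} have labelled variables. A Poisson measure provides only symmetric functions, and the main difficulty is to recover the labels.

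\section{Technology}

\subsection{Poisson measure}

Let $(X,\A,\mu)$ be a standard $\sigma$-finite measure space, possibly with atoms. Let $(X^*,\A^*,\mu^*)$ be the canonical space of the Poisson measure $N$ of intensity $\mu$. A measure preserving map $g$ induces the map $g_*:\omega\mapsto\omega\circ g^{-1}$ on counting measures. We write $U_gf=f\circ g$. Functions are real unless otherwise indicated, and $\sigma$-algebras are taken modulo null sets.

A \emph{partial $\sigma$-algebra} is a $\sigma$-algebra $\B\subset\A$ of subsets of some measurable set, called its \emph{support}, such that $\mu$ is $\sigma$-finite on $\B$. We regard $L^2(\B)$ as a subspace of $L^2(\mu)$. The corresponding \emph{Poissonian $\sigma$-algebra} is $\B^*=\sigma\{N(B):B\in\B\}$. The empty support gives the trivial $\sigma$-algebra.

If $(Y,\nu)$ is the quotient of the support by $\B$, then $\B^*$ is identified with the $\sigma$-algebra of $(Y^*,\nu^*)$. Let $\Aut(\B)$ be the group of measure preserving automorphisms of $(Y,\nu)$, with the strong operator topology. For a compact subgroup $K\subset\Aut(\B)$, put
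\[
\CC(\B,K)=\{C\in\B^*:\ g_*C=C\text{ for all }g\in K\},
\]
and denote by $\B^K$ the $\sigma$-algebra of $K$-invariant sets of $\B$.

\subsection{Fock space and difference operators}

The following facts are standard \cite{La,LP}. The space $L^2(\mu^*)$ is the orthogonal sum of the chaoses $H^n=I_n(L^2_\sym(\mu^{\otimes n}))$, $n\ge0$, where $\|I_n(f)\|^2=n!\|f\|^2$. The kernels of $F=\sum_nI_n(f_n)$ are
\begin{equation}\label{eq:kernel}
f_n(x_1,\dots,x_n)=\frac1{n!}\sum_{S\subset\{1,\dots,n\}}(-1)^{n-|S|}\,\E F\Big(N+\sum_{i\in S}\delta_{x_i}\Big).
\end{equation}
The difference operator $D_xF=F(N+\delta_x)-F(N)$ satisfies, for a.e.\ $x$,
\begin{equation}\label{eq:diff}
D_xI_n(f)=nI_{n-1}(f(x,\cdot)).
\end{equation}
Call $h$ a \emph{test function} if it is bounded and vanishes outside a set of finite measure. For such $h$, with $\odot$ the symmetrized tensor product,
\begin{equation}\label{eq:product}
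I_1(h)I_n(f)=I_{n+1}(h\odot f)+I_n\Big(f\sum_ih(x_i)\Big)+nI_{n-1}\Big(\int f(\cdot,z)h(z)\,d\mu(z)\Big).
\end{equation}
Let $N^{(n)}(f)$ be the sum of $f$ over ordered $n$-tuples of distinct particles. Suppose that $f$ vanishes outside $B^n$ with $\mu(B)<\infty$, and let $f_{[j]}$ be its integral in the last $n-j$ variables. Then
\begin{equation}\label{eq:factorial}
I_n(f)=\sum_{j=0}^n(-1)^{n-j}\binom njN^{(j)}(f_{[j]}),\qquad
N^{(n)}(f)=\sum_{j=0}^n\binom njI_j(f_{[j]}).
\end{equation}
Finally, for a test function $u$,
\[
e_u:=e^{-\int u\,d\mu}\prod_{x\in N}(1+u(x))=\sum_{n\ge0}\frac1{n!}I_n(u^{\otimes n}).
\]

A \emph{polynomial} is a function with a finite chaos expansion. A \emph{Markov operator} is a positivity preserving operator $\Psi$ with $\Psi1=\Psi^*1=1$.

\begin{lem}\label{lem:degree}
If a Markov operator $\Psi$ on $L^2(\mu^*)$ and its adjoint both send polynomials to polynomials, then $\Psi H^n\subset H^n$ for every $n$.
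\end{lem}

\begin{proof}
Let $F=I_n(f)$, where $f$ is bounded and vanishes outside $B^n$, $\mu(B)<\infty$. By \eqref{eq:factorial}, $|F|\le C(1+N(B))^n$. Since $N(B)$ has exponential moments,
\[
\|\Psi F\|_p\le\|F\|_p\le C'p^n\qquad(p\ge1).
\]
Let $u\ge0$ be a test function and, for large $t$, put $\varepsilon=1/(t\log t)$. We have
\begin{align*}
\log\E[e_{tu}^{1+\varepsilon}]&=\int\big((1+tu)^{1+\varepsilon}-1-(1+\varepsilon)tu\big)\,d\mu\\
&\le\int(1+tu)\big((1+tu)^\varepsilon-1\big)\,d\mu.
\end{align*}
This stays bounded as $t\to\infty$, because $(1+tu)^\varepsilon-1=O(1/t)$ uniformly and vanishes where $u$ does. Write $\Psi F=\sum_kI_k(f_k)$, a finite sum. H\"older's inequality with $p=1+t\log t$ gives
\[
\sum_kt^k\langle f_k,u^{\otimes k}\rangle=\E[e_{tu}\Psi F]=O\big((t\log t)^n\big).
\]
Thus $\langle f_k,u^{\otimes k}\rangle=0$ for $k>n$, and $f_k=0$ by polarization. By density, $\Psi H^n\subset H^0\oplus\dots\oplus H^n$. The same holds for $\Psi^*$, so $\Psi H^n$ is also orthogonal to $H^k$ for $k<n$.
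\end{proof}

\subsection{Algebras of symmetric functions}

In this subsection $(Z,m)$ is a standard probability space. For a symmetric function $f$ of $n$ variables, define
\[
Rf(x_1,\dots,x_{n+1})=\sum_{i=1}^{n+1}f(x_{\hat\imath}),\qquad
Lf=\int f(\cdot,z)\,dm(z),
\]
where $x_{\hat\imath}$ is the tuple with $x_i$ omitted. Note that $R^jf/j!$ is the sum of $f$ over the $n$-element subsets of $n+j$ variables.

For each $n\ge1$, let $M_n$ be the $L^\infty$ space of a $\sigma$-algebra of symmetric subsets of $(Z^n,m^{\otimes n})$, and let $M_0=\mathbb R$. We assume that
\begin{equation}\label{eq:tower}
RM_n\subset M_{n+1},\qquad LM_{n+1}\subset M_n\qquad(n\ge0).
\end{equation}

\begin{prop}\label{prop:tower}
There exist a compact metric space $Y$, a measurable map $\pi:Z\to Y$ such that $m_Y=m\circ\pi^{-1}$ has full support, and a compact group $K$ of isometries of $Y$ preserving $m_Y$, with the following properties.
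\begin{enumerate}
\item Through $\pi$, $M_n$ is the space of symmetric $K$-invariant elements of $L^\infty(m_Y^{\otimes n})$.
\item Every automorphism of $(Y,m_Y)$ which fixes all these functions, for all $n$, agrees a.e.\ with an element of $K$.
\end{enumerate}
\end{prop}

The proof takes the rest of this subsection. Let $W_n$ be the $L^2$-closure of $M_n$, so that $M_n=W_n\cap L^\infty$. We identify a symmetric kernel $\kappa$ on $Z^2$ with its self-adjoint Hilbert--Schmidt operator. For a function $f$ of $n$ variables, let $\partial_\kappa f$ be the sum of the $n$ functions obtained by applying this operator to one variable of $f$.

\begin{lem}\label{lem:derivation}
If $\kappa\in M_2$, then $\partial_\kappa$ preserves $M_n$ and $W_n$.
\end{lem}

\begin{proof}
The function $\kappa_n=\sum_{i<j\le n}\kappa(x_i,x_j)$ belongs to $M_n$. Hence, for $f\in M_n$,
\[
Qf:=\sum_{i<n}\int\kappa(x_i,z)f(x_1,\dots,x_{n-1},z)\,dm(z)=L(\kappa_nf)-\kappa_{n-1}Lf
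\]
belongs to $M_{n-1}$. Expand $Rf(x,z)=f(x)+\sum_jf(x_{\hat\jmath},z)$, and separate the terms $j=i$ from the terms $j\ne i$ in $Q(Rf)$. This gives
\[
Q(Rf)=f\sum_{i=1}^nL\kappa(x_i)+\partial_\kappa f+R(Qf).
\]
All terms other than $\partial_\kappa f$ are known to lie in $M_n$. The statement for $W_n$ follows by continuity.
\end{proof}

For a finite-dimensional space $E\subset L^\infty(m)$ with orthonormal basis $(v_i)$, let $p_E(x,y)=\sum_iv_i(x)v_i(y)$ be the kernel of the projection on $E$. Call $E$ \emph{admissible} if $p_E\in M_2$.

\begin{lem}\label{lem:admissible}
There are admissible spaces $E_1\subset E_2\subset\cdots$ whose union is a unital algebra and such that $\bigcup_j(W_n\cap E_j^{\otimes n})$ is dense in $W_n$ for every $n$.
\end{lem}

\begin{proof}
Let $\kappa\in M_2$. On $W_2$, $\partial_\kappa$ is the map $\kappa'\mapsto\kappa\kappa'+\kappa'\kappa$ (operator products), so all positive operator powers of $\kappa$ lie in $W_2$. The projection on the eigenspace of a non-zero eigenvalue is $\kappa\psi(\kappa)$, with $\psi$ continuous on the spectrum. Approximating $\psi$ by polynomials shows that this projection lies in $W_2$. The corresponding eigenfunctions are bounded, so the eigenspace is admissible. In particular, a finite rank element of $M_2$ has admissible range.

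The constants form an admissible space. If $E$ and $E'$ are admissible, so are $E+E'$ and the span of $EE'$: they are the ranges of $p_E+p_{E'}$ and of the pointwise product $p_Ep_{E'}$. Let $\mathcal H$ be the $L^2$-closure of the union of all admissible spaces. It contains the range of every element of $M_2$. By separability, we can choose admissible spaces $E_1\subset E_2\subset\cdots$ whose union is a unital algebra, dense in $\mathcal H$.

We show by induction that $M_n\subset\mathcal H^{\otimes n}$. On symmetric functions of $n$ variables, $RL$ is the sum of the $n$ commuting projections which integrate out one variable. So, for $f\in M_n$, the function $f_0=\prod_{j=1}^n(1-RL/j)f\in M_n$ satisfies $Lf_0=0$. Moreover $f-f_0\in RM_{n-1}\subset\mathcal H^{\otimes n}$. Now
\[
(Rf_0)^2-R(f_0^2)=\sum_{i\ne j}f_0(x_{\hat\imath})f_0(x_{\hat\jmath})\in M_{n+1}.
\]
Integrate in $x_3,\dots,x_{n+1}$. Since $Lf_0=0$, only the two terms with $\{i,j\}=\{1,2\}$ survive. Therefore
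\[
q(x,y)=\int f_0(x,z)f_0(y,z)\,dm^{\otimes(n-1)}(z)
\]
belongs to $M_2$. The operator from $L^2(m^{\otimes(n-1)})$ to $L^2(m)$ with kernel $f_0$ has the same closure of range as $q$. Thus $f_0\in\mathcal H\otimes L^2(m^{\otimes(n-1)})$, and $f_0\in\mathcal H^{\otimes n}$ by symmetry.

Finally, the projection on $E_j^{\otimes n}$ is the spectral projection of $\partial_{p_{E_j}}$ for the eigenvalue $n$. It preserves $W_n$ by Lemma \ref{lem:derivation}, and it converges strongly to the identity on $\mathcal H^{\otimes n}$ as $j\to\infty$.
\end{proof}

Choose a linear basis of $\bigcup_jE_j$. Its elements are the coordinates of a map $\pi$ from $Z$ to an at most countable product of compact intervals. Let $Y$ be the support of $m_Y=m\circ\pi^{-1}$. By the Stone--Weierstrass theorem, $\bigcup_jE_j$ becomes a dense subalgebra of $C(Y)$.

Let $A_n$ be the closed unital algebra of continuous symmetric functions on $Y^n$ whose pull-back lies in $M_n$. These algebras satisfy \eqref{eq:tower}, and $A_n$ is dense in $W_n$ by Lemma \ref{lem:admissible}. For $p=p_{E_j}$ we have $p(x,x)=\int p(x,z)^2\,dm_Y(z)$. Hence, with $(v_i)$ an orthonormal basis of $E_j$,
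\[
d_j(x,y)^2:=\sum_i(v_i(x)-v_i(y))^2=p(x,x)+p(y,y)-2p(x,y)
\]
belongs to $A_2$. For small enough $\varepsilon_j>0$, the function $d=(\sum_j\varepsilon_jd_j^2)^{1/2}$ is therefore an element of $A_2$. It is a continuous metric on the compact space $Y$, so it defines the topology.

Let $K$ be the group of homeomorphisms of $Y$ which fix every element of every $A_n$. It is a closed group of isometries of $(Y,d)$, hence compact.

We regard elements of $A_n$ as functions of \emph{configurations} $\alpha=\delta_{z_1}+\dots+\delta_{z_n}$, with repetitions allowed. Write $\alpha\sim\beta$ if $\alpha$ and $\beta$ have the same mass $n$ and $A_n$ does not separate them. The next lemma is the key step: it uses multiplicities as labels.

\begin{lem}\label{lem:orbit}
If $\alpha\sim\beta$, then $\beta=g_*\alpha$ for some $g\in K$.
\end{lem}

\begin{proof}
For each mass $n$, a dense sequence in $A_n$ defines a continuous map $\tau$ into $\mathbb R^{\mathbb N}$ whose fibres are the equivalence classes. For every continuous real function $\varphi$, we have $\varphi\circ\tau\in A_n$. Any two equivalent configurations $\gamma,\gamma'$ have the following properties.

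\smallskip
(a) \emph{For each $r$, the values of $\tau$ on the $r$-particle subconfigurations of $\gamma$ and of $\gamma'$ form the same multiset.} This follows by applying powers of $R$ to the functions $\varphi\circ\tau$.

(b) \emph{For each $x\in Y$ there is $y\in Y$ with $\gamma+\delta_x\sim\gamma'+\delta_y$.} Applying $L$ to the functions $\varphi\circ\tau$ shows that $x\mapsto\tau(\gamma+\delta_x)$ and $y\mapsto\tau(\gamma'+\delta_y)$ have the same law under $m_Y$. By compactness and full support, the support of this law is the range of either map.

(c) \emph{For each $b\ge1$, $\gamma$ and $\gamma'$ have equally many points of multiplicity $b$.} A configuration of mass $r\ge2$ is carried by one point exactly when $R^{r-2}d$ vanishes on it. By (a), $\sum_y\binom{\gamma\{y\}}r=\sum_y\binom{\gamma'\{y\}}r$ for all $r\ge2$, and this also holds for $r=1$. These equalities give (c).

\smallskip
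The equality for $r=2$ also shows that, in (b), $\gamma'\{y\}=\gamma\{x\}$.

Choose a dense sequence $(x_i)$ of distinct points, finite if $Y$ is finite, such that $\alpha=\sum_ia_i\delta_{x_i}$ with $a_1\ge a_2\ge\dots\ge0$. Fix $r$ larger than the mass of $\alpha$, and put $l=\min(r,\#Y)$. For $c\in\mathbb Z_+^l$, write $|c|=\sum_ic_i$ and $c\cdot x=\sum_ic_i\delta_{x_i}$. We claim that there are points $y_1,\dots,y_l$ such that
\begin{equation}\label{eq:labels}
\beta=a\cdot y\qquad\text{and}\qquad c\cdot x\sim c\cdot y\quad\text{whenever }|c|\le r.
\end{equation}

Choose integers $n_1>\dots>n_l>a_1$ such that the numbers
\[
w_c=\prod_{i=1}^l\binom{n_i}{c_i},\qquad|c|\le r,
\]
have pairwise distinct subset sums. This is possible because the $w_c$ are linearly independent polynomials in $(n_1,\dots,n_l)$. We have to avoid the zeros of finitely many non-zero polynomials, and the permitted region contains arbitrarily large boxes.

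By (c), we can write $\beta=a\cdot y$ with $y_1,\dots,y_l$ distinct. Add particles to $\alpha$ one at a time: first at $x_1$ until its multiplicity is $n_1$, then at $x_2$ until its multiplicity is $n_2$, and so on. Answer each addition on the side of $\beta$ using (b). We check that the $y_i$ can be updated so that they remain distinct, $\beta=a\cdot y$ remains true, and the current configurations are $b\cdot x\sim b\cdot y$ for one vector $b$.

When a particle is about to be added at $x_i$, we have $b_j=n_j$ for $j<i$, $a_i\le b_i<n_i$, and $b_j=a_j$ for $j>i$. The answer $y'$ has multiplicity $b_i$ in $b\cdot y$.
\begin{itemize}
\item If $b_i>a_i$, the only point with this multiplicity is $y_i$.
\item If $b_i=a_i$, either $y'=y_j$ with $j\ge i$ and $a_j=a_i$, or $a_i=0$ and $y'$ is a new point. Exchange $y_i$ and $y_j$ in the first case, and replace $y_i$ by $y'$ in the second. Neither $a\cdot y$ nor $b\cdot y$ changes.
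\end{itemize}
In the end $\sum_in_i\delta_{x_i}\sim\sum_in_i\delta_{y_i}$. By (a), for each $s\le r$,
\[
\sum_{|c|=s}w_c\,\delta_{\tau(c\cdot x)}=\sum_{|c|=s}w_c\,\delta_{\tau(c\cdot y)}.
\]
Since subset sums are distinct, each atom receives contributions from the same set of indices $c$ on both sides. This proves \eqref{eq:labels}.

Let $r\to\infty$ along a subsequence on which each $y_i$ converges. By continuity, the limits satisfy \eqref{eq:labels} for all finitely supported $c$. In particular $d(y_i,y_j)=d(x_i,x_j)$. So $x_i\mapsto y_i$ extends to an isometric map $g:Y\to Y$, which is onto because $Y$ is compact. By density $g$ fixes every element of every $A_n$. Thus $g\in K$ and $g_*\alpha=\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
Let $g\in K$ and $p=p_{E_j}$, with $j$ so large that $1\in E_j$. For every $y$,
\[
\int p(gx,y)\,dm_Y(x)=\int p(x,g^{-1}y)\,dm_Y(x)=1=\int p(x,y)\,dm_Y(x).
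\]
The functions $p(\cdot,y)$ span $E_j$, so $g$ preserves $m_Y$.

By Lemma \ref{lem:orbit} and the Stone--Weierstrass theorem, $A_n$ consists of all continuous symmetric $K$-invariant functions. Averaging over $K$ shows that these are dense among the symmetric $K$-invariant elements of $L^2(m_Y^{\otimes n})$. This proves (1).

If $g$ is as in (2), it fixes each $p_{E_j}$, so $U_gE_j=E_j$. Thus $U_g$ restricts to an automorphism of $C(Y)$, and $g$ agrees a.e.\ with a homeomorphism. This homeomorphism fixes the elements of $A_n$ almost everywhere, hence everywhere, so it belongs to $K$.
\end{proof}

\subsection{A classification of $\sigma$-algebras}

\begin{thm}\label{thm:sigma}
Let $\CC\subset\A^*$ be a $\sigma$-algebra and $\Phi$ the conditional expectation on $\CC$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Phi$ sends polynomials to polynomials;
\item[(ii)] $\Phi$ preserves every chaos;
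\item[(iii)] $\CC=\CC(\B,K)$ for a partial $\sigma$-algebra $\B$ and a compact group $K\subset\Aut(\B)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:degree} gives the equivalence of (i) and (ii). A square integrable function is $\CC(\B,K)$-measurable exactly when, for each $n$, its $n$-th kernel is a $K$-invariant element of $L^2(\B)^{\otimes n}$. So (iii) implies (ii).

Assume (ii). Then $L^2(\CC)=\bigoplus_nI_n(V_n)$ for closed subspaces $V_n$ of $L^2_\sym(\mu^{\otimes n})$.

\smallskip
\emph{Step 1: $V_1=L^2(\B_0)$ for a partial $\sigma$-algebra $\B_0$.} This is essentially in \cite{R}; here is a direct argument. Let $f\in V_1$. By \eqref{eq:kernel} and \eqref{eq:diff}, the first kernel of $e^{itI_1(f)}$ is $(e^{itf}-1)\E e^{itI_1(f)}$. The expectation is non-zero by infinite divisibility, so the real and imaginary parts of $e^{itf}-1$ lie in $V_1$. Fourier inversion gives $\varphi(f)\in V_1$ for $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi(0)=0$. By dominated convergence, $1_{\{f>a\}}\in V_1$ for $a>0$. Hence the sets whose indicators lie in $V_1$ form a ring, and these indicators span a dense subspace of $V_1$. Take for $\B_0$ the $\sigma$-algebra generated by this ring on its essential union, which we call $Z$.

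\smallskip
\emph{Step 2: the elements of $V_n$ vanish outside $Z^n$.} This is a localized form of the argument of \cite[Theorem 1]{PR}. Let $f\in V_n$, $n\ge1$, and $F=I_n(f)$. The first kernel of $\min(F^2,j)$ lies in $V_1$, so it vanishes outside $Z$. Letting $j\to\infty$, we get $\E[F(N+\delta_x)^2]=\E[F^2]$ for a.e.\ $x\notin Z$. But \eqref{eq:diff} and the orthogonality of the chaoses give
\[
\E[F(N+\delta_x)^2]=\E[F^2]+n^2\,\E[I_{n-1}(f(x,\cdot))^2].
\]
So $f(x,\cdot)=0$ for a.e.\ $x\notin Z$. If $\mu(Z)=0$, then $\CC$ is trivial and we are done. Assume from now on that $\mu(Z)>0$.

\smallskip
\emph{Step 3: $V_n$ is the $L^2$ space of a $\sigma$-algebra.} Below, $B$ denotes a set of finite measure in $\B_0$. If $h\in V_1$ is a test function and $f\in V_n$, then $I_1(h)I_n(f)\in L^2(\CC)$. By \eqref{eq:product},
\begin{equation}\label{eq:three}
h\odot f\in V_{n+1},\qquad f\sum_ih(x_i)\in V_n,\qquad\int f(\cdot,z)h(z)\,d\mu(z)\in V_{n-1}.
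\end{equation}
Since $1_{B^n}$ is a polynomial in $\sum_i1_B(x_i)$, multiplication by $1_{B^n}$ preserves $V_n$.

For a bounded $\CC$-measurable function $G$, put
\[
G_k(x_1,\dots,x_k)=1_{B^k}(x)\,\E G(N+\delta_{x_1}+\dots+\delta_{x_k}).
\]
Multiplying \eqref{eq:kernel} by $1_{B^k}$ shows that
\[
\sum_{j=0}^k(-1)^{k-j}\binom kj1_B^{\otimes(k-j)}\odot G_j\in V_k.
\]
By induction and \eqref{eq:three}, $G_k\in V_k$ for every $k$.

Now let $f\in V_n$ and let $\varphi$ be a bounded Borel function. By \eqref{eq:factorial} and \eqref{eq:three}, the variable $N^{(n)}(1_{B^n}f)$ is $\CC$-measurable. Hence so is
\[
G=1_{\{N(B)=n\}}\,\varphi\big(N^{(n)}(1_{B^n}f)/n!\big).
\]
For this choice, $G_n=e^{-\mu(B)}1_{B^n}\varphi(f)$. We conclude that
\begin{equation}\label{eq:calculus}
1_{B^n}\varphi(f)\in V_n.
\end{equation}

Let $M_n$ be the space of bounded symmetric functions $f$ on $Z^n$ such that $1_{B^n}f\in V_n$ for all $B$. It is closed under bounded pointwise limits and, by \eqref{eq:calculus}, under composition with bounded Borel functions. So it is the $L^\infty$ space of a $\sigma$-algebra of symmetric sets, which contains the sets $B^n$. By \eqref{eq:calculus} and truncation, $V_n$ is the $L^2(\mu^{\otimes n})$ space of the same $\sigma$-algebra.

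\smallskip
\emph{Step 4: conclusion.} Choose a bounded $\B_0$-measurable function $w>0$ on $Z$ with integral $1$, and let $m=w\mu$. Apply the first inclusion of \eqref{eq:three} with $h=1_B$ and the third with $h=w1_B$, and let $B$ increase to $Z$. This shows that $(M_n)$ satisfies \eqref{eq:tower} on $(Z,m)$.

Take $Y,\pi,K$ from Proposition \ref{prop:tower}, and let $\B$ be the $\sigma$-algebra on $Z$ generated by $\pi$. Since $w\in M_1$, it is a $K$-invariant function on $Y$. Hence the image $\nu=w^{-1}m_Y$ of $\mu_{|Z}$ is $\sigma$-finite and $K$-invariant. Multiplication by $\sqrt w$ identifies the representations of $K$ on $L^2(m_Y)$ and $L^2(\nu)$, so $K$ embeds continuously in $\Aut(\B)$. By Step 3, $V_n$ is the space of symmetric $K$-invariant elements of $L^2(\B)^{\otimes n}$. That is, $\CC=\CC(\B,K)$.
\end{proof}

\begin{prop}\label{prop:unique}
Let $\CC=\CC(\B,K)$ and write $L^2(\CC)=\bigoplus_nI_n(V_n)$.
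\begin{enumerate}
\item $L^2(\B)$ is the closed span of the ranges of the kernels in $V_2$.
\item $K$ is the group of all $g\in\Aut(\B)$ such that $g_*$ fixes every set of $\CC$.
\item A probability measure $\theta$ on $K$ is determined by the operator $\int U_{g_*}\,d\theta(g)$ on $L^2(\B^*)$.
\item $\B^K$ is a partial $\sigma$-algebra with the same support as $\B$. The largest Poissonian $\sigma$-algebra contained in $\CC$ is $(\B^K)^*$, and the smallest one containing $\CC$ is $\B^*$.
\end{enumerate}
In particular, $\CC$ determines the pair $(\B,K)$.
\end{prop}

\begin{proof}
By the Peter--Weyl theorem, $L^2(\B)$ is a Hilbert sum of finite-dimensional $K$-invariant spaces. Their projection kernels lie in $V_2$, which proves (1).

It follows that the proof of Theorem \ref{thm:sigma}, applied to $\CC$, produces the same $\B$, together with a group $K'$ of isometries of a compact model $Y$. If $g\in\Aut(\B)$ and $g_*$ fixes every set of $\CC$, then $g$ fixes the elements of each $V_n$, hence of each $M_n$. In particular it fixes $w$ and preserves $m_Y$. By Proposition \ref{prop:tower}(2), $g\in K'$. So (2) holds for $K'$, and $K\subset K'$.

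We prove (3) for $K'$. Let $f$ be continuous and symmetric on $Y^n$. Applying the operator to $I_n(f\cdot(\sqrt w)^{\otimes n})$ determines the continuous function $\gamma\mapsto\int f(g_*\gamma)\,d\theta(g)$ almost everywhere, hence everywhere. So the operator determines the law of $g_*\gamma$ for each configuration $\gamma$. Take $\gamma=\sum_{i\le l}i\,\delta_{x_i}$, with $(x_i)$ a dense sequence of distinct points. We obtain the law of $(gx_1,\dots,gx_l)$ for every $l$, and hence $\theta$.

The Haar measures of $K$ and $K'$ both give the conditional expectation on $\CC$. They are therefore equal, and $K=K'$. This proves (2) and (3).

Finally $\B^K=\B_0$ by Proposition \ref{prop:tower}(1). For a partial $\sigma$-algebra $\mathcal D$, the inclusion $\mathcal D^*\subset\CC$ is equivalent to $L^2(\mathcal D)\subset V_1$. By (1), the inclusion $\CC\subset\mathcal D^*$ is equivalent to $L^2(\B)\subset L^2(\mathcal D)$. This proves (4).
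\end{proof}

\section{Poisson suspensions}

Let $T$ be a measure preserving automorphism of $(X,\A,\mu)$. Its \emph{Poisson suspension} is the system $(X^*,\A^*,\mu^*,T_*)$. It is weakly mixing when $T$ has no invariant set of finite positive measure (see \cite{R}).

\subsection{Natural factors}

If a partial $\sigma$-algebra $\B$ satisfies $T^{-1}\B=\B$, then its support is invariant and $T$ induces an element $T_\B$ of $\Aut(\B)$. The factor $\B^*$ is then called \emph{Poissonian}.

\begin{defn}
An \emph{invariant pair} $(\B,K)$ consists of a $T$-invariant partial $\sigma$-algebra $\B$ and a compact group $K\subset\Aut(\B)$ with $T_\B KT_\B^{-1}=K$.
\end{defn}

For every invariant pair, $\CC(\B,K)$ is a factor of the suspension.

\subsection{A spectral condition}

Let $\sigma$ be the maximal spectral type of $U_T$. That of $U_{T_*}$ on $H^n$ is $\sigma^{*n}$. The criterion for property CP used in \cite{PR} is that all these convolution powers be mutually singular. We only require:
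\begin{equation}\tag{S}
\text{for each }n\ge1,\qquad\sigma^{*n}\perp\sigma^{*k}\quad\text{for all but finitely many }k.
\end{equation}

\begin{lem}\label{lem:spectral}
Under {\rm(S)}, every Markov operator commuting with $U_{T_*}$ preserves every chaos.
\end{lem}

\begin{proof}
The component of such an operator from $H^n$ to $H^k$ intertwines the two restrictions of $U_{T_*}$. It therefore vanishes when $\sigma^{*n}\perp\sigma^{*k}$. So the operator sends polynomials to polynomials, as does its adjoint, and Lemma \ref{lem:degree} applies.
\end{proof}

\section{Factors of Poisson suspensions}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $T$ be a measure preserving automorphism of a standard $\sigma$-finite measure space. The following are equivalent:
\begin{enumerate}
\item[(i)] the conditional expectation on each factor of $T_*$ sends polynomials to polynomials;
\item[(ii)] $T_*$ has property CP;
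\item[(iii)] the map $(\B,K)\mapsto\CC(\B,K)$ is a bijection from the invariant pairs onto the factors of $T_*$.
\end{enumerate}
They hold whenever $T$ satisfies {\rm(S)}.
\end{thm}

\begin{proof}
By Theorem \ref{thm:sigma}, (i) and (ii) are equivalent and follow from (iii). Assume (ii), and let $\CC$ be a factor. By Theorem \ref{thm:sigma} and Proposition \ref{prop:unique}, $\CC=\CC(\B,K)$ for a unique pair. Transporting this pair by $T$ gives a pair which represents $T_*\CC=\CC$. By uniqueness, $\B$ is invariant and $T_\B KT_\B^{-1}=K$. This proves (iii). The last assertion follows from Lemma \ref{lem:spectral}.
\end{proof}

\subsection{Isomorphisms}

\begin{thm}\label{thm:iso}
Assume {\rm(S)}. For $i=1,2$, let $\CC_i=\CC(\B_i,K_i)$ be a non-trivial factor, let $(Y_i,\nu_i)$ be the quotient defined by $\B_i$, and let $T_i=T_{\B_i}$. The two factor systems are isomorphic if and only if there is a measure preserving isomorphism $\phi:(Y_2,\nu_2)\to(Y_1,\nu_1)$ such that
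\[
\phi K_2\phi^{-1}=K_1\qquad\text{and}\qquad\phi T_2\phi^{-1}\in K_1T_1.
\]
Every isomorphism between them is induced by $\phi_*$ for such a $\phi$.
\end{thm}

\begin{proof}
The condition is sufficient because $K_1$ acts trivially on $\CC_1$.

Conversely, let $\Theta:L^2(\CC_1)\to L^2(\CC_2)$ be induced by an isomorphism, and let $\Phi_i$ be the conditional expectation on $\CC_i$. By Lemma \ref{lem:spectral} applied to $\Theta\Phi_1$, the operator $\Theta$ preserves the order of the chaoses. We also write $\Theta$ for its action on kernels.

The Poisson space over $Y_1\sqcup Y_2$ is $Y_1^*\times Y_2^*$. The formula $J(F\otimes G)=\Theta^{-1}G\otimes\Theta F$ defines a measure preserving involution of $\CC_1\otimes\CC_2$. The conditional expectation on its fixed $\sigma$-algebra is $\frac12(1+J)(\Phi_1\otimes\Phi_2)$, which preserves every chaos. By Theorem \ref{thm:sigma}, this $\sigma$-algebra is some $\CC(\mathcal D,\Gamma)$. Its kernels of order two include the block diagonal kernels $\kappa\oplus\Theta\kappa$, for $I_2(\kappa)\in L^2(\CC_1)$. By Proposition \ref{prop:unique}(1), $\mathcal D$ is therefore the full $\sigma$-algebra of $Y_1\sqcup Y_2$.

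Let $u\in L^2(\B_1^{K_1})$ be a test function, and put $v_\pm=u\oplus(\pm\Theta u)$. The variables $I_1(u)$ and $I_1(\Theta u)$ have the same law, so $I_1(v_-)$ has moments of all orders. Both $I_1(v_+)$ and $I_1(v_-)^2$ are fixed by $J$, and the second kernel of the latter is $v_-\otimes v_-$. Hence each $g\in\Gamma$ fixes $v_+$ and sends $v_-$ to $\pm v_-$. By linearity, the sign does not depend on $u$. It is negative for some $g\in\Gamma$, since $JI_1(v_-)=-I_1(v_-)$.

For this $g$, we have $U_g(u\oplus0)=0\oplus\Theta u$ for all $u\in L^2(\B_1^{K_1})$, by density. Each space $L^2(\B_i^{K_i})$ contains a function positive a.e.\ on $Y_i$, so $g$ exchanges $Y_1$ and $Y_2$. Let $\phi$ be its restriction to $Y_2$. For centred $F\in L^2(\CC_1)$, the function $F\otimes1+1\otimes\Theta F$ is fixed by $J$, hence by $g_*$. Comparing the parts which depend on $Y_2^*$ gives $\Theta F=F\circ\phi_*$.

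By uniqueness, $\phi K_2\phi^{-1}=K_1$. Since $\Theta$ intertwines the dynamics, $(\phi T_2\phi^{-1}T_1^{-1})_*$ acts trivially on $\CC_1$. Proposition \ref{prop:unique}(2) completes the proof.
\end{proof}

\subsection{Some consequences}

The first consequence is immediate from Theorem \ref{thm:main} and Proposition \ref{prop:unique}. It contains the main theorem of \cite{PR}.

\begin{cor}\label{cor:sandwich}
Suppose that $T_*$ has property CP. Every non-trivial factor $\CC=\CC(\B,K)$ lies between two non-trivial Poissonian factors with the same support:
\[
(\B^K)^*\subset\CC\subset\B^*.
\]
It is Poissonian if and only if $K$ is trivial.
\end{cor}

Recall that a system is \emph{relatively weakly mixing} over a factor if the relatively independent self-joining over that factor is ergodic.

\begin{cor}\label{cor:rwm}
Let $T$ be ergodic, with $\mu$ continuous and infinite, and suppose that $T_*$ has property CP. Then $T_*$ has zero entropy, and it is relatively weakly mixing over a factor if and only if that factor is Poissonian.
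\end{cor}

\begin{proof}
By Corollary \ref{cor:sandwich} and ergodicity, any two non-trivial factors contain Poissonian factors with support $X$. They therefore measure variables $N(B_1)$ and $N(B_2)$ with covariance $\mu(B_1\cap B_2)>0$, and are not independent. With positive entropy, Sinai's factor theorem would provide two independent non-trivial Bernoulli factors. So the entropy is zero.

An ergodic suspension is relatively weakly mixing over its Poissonian factors \cite[Section 4]{R}. Conversely, suppose that $T_*$ is relatively weakly mixing over $\CC(\B,K)$. Put $S=T_\B$, and let $\rho(g)=SgS^{-1}$, a continuous automorphism of $K$. Work in the compact model $(Y,\nu)$. For a probability measure $\theta$ on $K$, let $\lambda_\theta$ be the image of $\theta\otimes\nu^*$ under
\begin{equation}\label{eq:joining}
(g,\omega)\mapsto(\omega,g_*\omega).
\end{equation}
This map intertwines $\rho\times S_*$ with $S_*\times S_*$. By Proposition \ref{prop:unique}(3), $\lambda_\theta$ determines $\theta$.

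Let $\eta$ be the Haar measure of $K$. Then $\lambda_\eta$ is the relatively independent self-joining of $\B^*$ over $\CC(\B,K)$, so it is ergodic. If $\theta\ll\eta$ is $\rho$-invariant, then $\lambda_\theta\ll\lambda_\eta$ is invariant, whence $\lambda_\theta=\lambda_\eta$ and $\theta=\eta$. Thus $\rho$ is ergodic.

An ergodic automorphism of a compact metrizable group has trivial Pinsker factor \cite{Y}, and is therefore disjoint from all zero entropy systems. Since $\lambda_\eta$ has zero entropy, $g$ is independent of $(\omega,g_*\omega)$ under $\eta\otimes\nu^*$. Hence $\lambda_\theta=\lambda_\eta$ for \emph{every} $\theta\ll\eta$. This forces $K$ to be trivial.
\end{proof}

\section{Examples}

\subsection{Symmetric squares}

In this subsection $T$ is ergodic, preserves an infinite measure, satisfies (S), and is \emph{prime}, meaning that $\A$ is its only $\sigma$-finite factor. Parreau and Roy observed that the symmetric factor $T_*\odot T_*$ of $T_*\times T_*$ is not prime, because superposing the two configurations gives a proper factor. We can now list all its factors.

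The product $T_*\times T_*$ is the suspension of $\widetilde T=T\times\mathrm{Id}$ on $X\times\{\pm1\}$, with counting measure on the second coordinate. Let $\widetilde\A$ be the $\sigma$-algebra of this space, and regard $\A$ as a sub-$\sigma$-algebra. Let $\mathcal G\subset\Aut(\widetilde\A)$ be the group of measurable functions $g:X\to\{\pm1\}$, acting by $(x,\epsilon)\mapsto(x,g(x)\epsilon)$. Conjugation by $\widetilde T$ acts on $\mathcal G$ by $g\mapsto g\circ T^{-1}$. The superposition factor is $\A^*$, and the symmetric factor is $\CC(\widetilde\A,\{\pm1\})$.

\begin{prop}\label{prop:square}
The factors of $T_*\odot T_*$ are the trivial factor, $\A^*$, and the $\CC(\widetilde\A,K)$, where $K$ is a compact $T$-invariant subgroup of $\mathcal G$ containing $-1$. They are all distinct. If $T\times T$ is ergodic, there are exactly three of them.
\end{prop}

\begin{proof}
The transformation $\widetilde T$ has the same maximal spectral type as $T$, so Theorem \ref{thm:main} applies. The listed $\sigma$-algebras are factors of $T_*\odot T_*$, and they are distinct by uniqueness.

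Let $\CC(\B,K)$ be a non-trivial factor of $T_*\odot T_*$. Comparing first chaoses gives $L^2(\B^K)\subset L^2(\A)$. So $\B^K=\A$ by ergodicity and primeness. The space $L^2(\B)\ominus L^2(\A)$ is stable under multiplication by $L^\infty(\A)$. It therefore consists of the functions $\epsilon f(x)$ with $f\in L^2(X_0)$, for some $T$-invariant set $X_0$. Thus $\B=\A$ or $\B=\widetilde\A$. In the first case $K$ is trivial. In the second, $K$ fixes every set of $\A$, so $K\subset\mathcal G$; and $-1\in K$ by Proposition \ref{prop:unique}(2).

Suppose that $T\times T$ is ergodic, and let $K\subset\mathcal G$ be a compact $T$-invariant group. The weak$^*$ Haar integral $c=\int_Kg\otimes g\,dg\in L^\infty(\mu^{\otimes2})$ is $T\times T$-invariant, hence constant. For a probability measure $m$ equivalent to $\mu$, we have $c=\int_K(\int g\,dm)^2\,dg$. This is positive, since the integrand is continuous and equals $1$ at the identity. Invariance of Haar measure gives $(h\otimes h)c=c$ for $h\in K$. So every $h\in K$ is constant.
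\end{proof}

\subsection{The infinite Chacon transformation}

This rank one transformation is built by cutting the tower of height $h_n$ into three columns, with one spacer above the second and $3h_n+1$ spacers above the third. Its Cartesian square is ergodic \cite{AFS} and it is prime \cite{JRR2}.

The map $T^{2h_n+1}$ sends the first column onto the third, level by level, and sends the other two into the last spacers. Hence $U_T^{2h_n+1}\to\frac13\mathrm{Id}$ weakly. On $H^k$ the corresponding limit is $3^{-k}\mathrm{Id}$, so the convolution powers of $\sigma$ are mutually singular. By Proposition \ref{prop:square}, superposition is the only proper non-trivial factor of $T_*\odot T_*$.

\subsection{Non-singular adding machines}\label{sec:odometer}

Let $T$ be one of the examples of \cite[Section 5.1]{PR}. It is the adding machine on $\prod_{j\ge0}\{0,\dots,m_j-1\}$, $m_j\ge3$, with an ergodic infinite invariant measure. It is prime, and the convolution powers of its spectral type are mutually singular \cite[Section 5.2]{PR}.

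For $j\ge1$, let $K_j\subset\mathcal G$ be the finite group of functions of the first $j$ coordinates. These groups are $T$-invariant and strictly increasing. So $T_*\odot T_*$ has an infinite strictly decreasing chain of non-Poissonian factors $\CC(\widetilde\A,K_j)$. No $K_j$ is contained in the centralizer of $\widetilde T$. By uniqueness, ``normalized'' cannot be replaced by ``centralized'' in Theorem \ref{thm:main}.

Moreover, $\widetilde T_*$ is not PaP. Let $\theta$ be the uniform measure on the $T$-orbit of a non-constant element of $K_1$. The self-joining $\lambda_\theta$ defined by \eqref{eq:joining} is a factor of the product of a cyclic rotation with the weakly mixing map $\widetilde T_*$, so it is ergodic. The operator of a Poissonian joining acts on $H^2$ as the tensor square of its action on $H^1$ \cite{R}. For $\lambda_\theta$ this would give
\[
\int\langle U_gu,v\rangle^2\,d\theta(g)=\Big(\int\langle U_gu,v\rangle\,d\theta(g)\Big)^2\qquad\text{for all }u,v,
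\]
which is impossible because $\theta$ is not a point mass.

\subsection{Overlapping convolution powers}

Let $T_0$ be either of the preceding transformations, with maximal spectral type $\sigma_0$. Let $T$ be the disjoint union of $T_0$ and $T_0\times T_0$. Then $T_*$ is weakly mixing, and $\sigma^{*n}$ is equivalent to $\sum_{j=n}^{2n}\sigma_0^{*j}$. For no $n\ge1$ are $\sigma^{*n}$ and $\sigma^{*(n+1)}$ mutually singular, so the spectral criterion of \cite{PR} does not apply. However, $\sigma^{*n}\perp\sigma^{*k}$ for $k>2n$. Thus (S) holds, and Theorems \ref{thm:main} and \ref{thm:iso} classify the factors of $T_*$.

\end{document}
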